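\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The logarithmic characteristic variety of a hypersurface]{The logarithmic characteristic variety of a hypersurface with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether the logarithmic characteristic variety $LC(X)$ of a holonomic hypersurface $(X,0)$ is always Cohen-Macaulay, that is, whether the Bruce-Roberts number is always conserved under deformations. The answer is yes if the singular locus has dimension at most one, and no in every larger dimension. There are weighted homogeneous counterexamples in $\C^4$, and counterexamples with rational singularities in $\C^6$. When the singular locus has dimension two, we compute the failure of conservation exactly, in terms of the K\"ahler forms of $X$ supported at the origin, and obtain a necessary and sufficient condition for $LC(X)$ to be Cohen-Macaulay. The same results hold for the relative variety $LC(X)^-$, because $\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^-(f,X)$ on every hypersurface.
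\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$, $n\ge2$, be a hypersurface with reduced equation $\phi\in\OO_n$. We write $\Theta_X$ for the module of vector fields $\xi$ on $(\C^n,0)$ such that $\xi(\phi)\in\langle\phi\rangle$. Bruce and Roberts \cite{BR} attached to a function $f\in\OO_n$ the two numbers
\[
\mu_{BR}(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)},\qquad
\mu_{BR}^-(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)+\langle\phi\rangle},
\]
now called the Bruce-Roberts number and the relative Bruce-Roberts number. They take the place of the Milnor number $\mu(f)$ when coordinate changes are required to preserve $X$.

The Milnor number counts the critical points of a Morsification. Whether $\mu_{BR}(f,X)$ does the same depends on the logarithmic characteristic variety $LC(X)$, the subspace of $T^*\C^n$ defined by the elements of $\Theta_X$, seen as functions which are linear on the fibres. Suppose that $X$ is holonomic. This means that it has finitely many logarithmic strata $X_\alpha$ or, equivalently, that $\dim LC(X)=n$ (see \cite[\S3]{Saito} and \cite[\S1]{BR}). The components of $LC(X)$ are then the closures $Y_\alpha$ of the conormal bundles of the strata. Let $m_\alpha$ be the multiplicity of $LC(X)$ along $Y_\alpha$ and let $n_\alpha$ be the number of critical points on $X_\alpha$ of a Morsification of $f$. By \cite[\S5]{BR}, the following conditions are equivalent:
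\begin{enumerate}
\item[(a)] $LC(X)$ is Cohen-Macaulay;
\item[(b)] $\mu_{BR}(f,X)$ is conserved under deformations of $f$, whenever it is finite;
\item[(c)] $\mu_{BR}(f,X)=\sum_\alpha m_\alpha n_\alpha$, whenever it is finite.
\end{enumerate}

These conditions never hold for varieties of codimension greater than one, and they hold for holonomic free divisors \cite{BR}. For an isolated hypersurface singularity (IHS) they were proved in \cite{NOT} in the weighted homogeneous case and in \cite{NOLT} in general, by means of a formula for $\mu_{BR}(f,X)$ which was also found in \cite{Kourliouros}. Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella then showed that the relative variety $LC(X)^-$ is Cohen-Macaulay for an IHS \cite{LNOT}, and they treated isolated complete intersections in \cite{LNOT2}. In \cite[Section 4]{LNOT} they point out that the Cohen-Macaulayness of $LC(X)$ is an open problem for non-isolated singularities. The purpose of this paper is to solve that problem.

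The closest earlier results for non-isolated singularities concern tame hypersurfaces, those whose module of logarithmic $p$-forms has projective dimension at most $p$ for all $p$. Under this hypothesis, complexes of logarithmic forms were used to prove Cohen-Macaulayness theorems by Cohen, Denham, Falk and Varchenko \cite{CDFV} for hyperplane arrangements, and by Walther \cite{Walther} for strongly Euler homogeneous holonomic divisors. We use the same complexes in a range where they are no longer acyclic. Lack of tameness does not by itself decide the question, as Remark \ref{rem:k=1} shows.

In Section 2 we prove that the equality
\begin{equation}\label{eq:sum}
\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^-(f,X),
\end{equation}
obtained in \cite{LNOT} for an IHS, holds for every hypersurface. It follows that, for holonomic $X$, the spaces $LC(X)$ and $LC(X)^-$ are Cohen-Macaulay at the same points.

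In Section 3 we assume that $X$ is holonomic and $\dim\Sing X\le2$. If $\dim\Sing X\le1$, then $LC(X)$ is always Cohen-Macaulay. If $\dim\Sing X=2$, let $N(X)\subset\Omega_X^{n-2}$ be the finite dimensional module of K\"ahler forms supported at the origin, and let $\kappa(f,X)$ be the dimension of the kernel of $df\wedge$ on $N(X)$. We show that
\begin{equation}\label{eq:main}
\mu_{BR}(f,X)=\sum_\alpha m_\alpha n_\alpha+\kappa(f,X)-\kappa(\ell,X),
\end{equation}
where $\ell$ is a generic linear form. Hence $LC(X)$ is Cohen-Macaulay if and only if $\Omega^1_X\wedge N(X)=0$. In Section 4 we deduce which deformations of $f$ have a Cohen-Macaulay polar curve.

Our main result is in Section 5. The hypersurface
\begin{equation}\label{eq:ex}
xyzw\,\bigl(x^k(z+w)+y(z-w)\bigr)=0
\end{equation}
in $\C^4$ is holonomic and weighted homogeneous, and for $k\ge2$ neither $LC(X)$ nor $LC(X)^-$ is Cohen-Macaulay. For instance, $f=x^k+2y+2z-w$ has
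\[
\mu_{BR}(f,X)=6k,\qquad \sum_\alpha m_\alpha n_\alpha=5k+1.
\]
From \eqref{eq:ex} we obtain counterexamples in $\C^n$ with singular locus of any dimension $s$, $2\le s\le n-2$. They are normal if $s\le n-3$ and have rational singularities if $s\le n-4$. Thus $s\le1$ is exactly the range in which the theorem for an IHS survives. We do not obtain a criterion like the one of Section 3 for an individual hypersurface with $s\ge3$.

\section{The Bruce-Roberts Numbers on an Arbitrary Hypersurface}

This section is devoted to \eqref{eq:sum} and its consequences. Let $\m$ be the maximal ideal of $\OO_n$, let $\Omega^p$ be the module of holomorphic $p$-forms on $(\C^n,0)$, and put $\omega_0=dx_1\wedge\dots\wedge dx_n$. We denote the modules of logarithmic forms by
\[
L^p=\Omega^p(\log X)=\{\omega\in\phi^{-1}\Omega^p:\ d\phi\wedge\omega\in\Omega^{p+1}\}.
\]
We need the following facts from \cite[\S1]{Saito}. The sum $L^\bullet$ is closed under exterior product and under contraction $\iota_\xi$ with $\xi\in\Theta_X$, and $L^1$ is the dual of $\Theta_X$. Moreover $L^0=\OO_n$, $L^n=\OO_n\,\omega_0/\phi$, and $\xi\mapsto\iota_\xi\omega_0/\phi$ is an isomorphism from $\Theta_X$ onto $L^{n-1}$.

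For $f\in\OO_n$, let $H^i(f)$ be the cohomology of the complex $(L^\bullet,df\wedge)$. For arrangements this is the complex of Solomon and Terao \cite{ST}.

\begin{lem}\label{lem:complex}
The ideal $df(\Theta_X)$ annihilates every $H^i(f)$, and $H^n(f)\cong\OO_n/df(\Theta_X)$. If $\mu_{BR}(f,X)<\infty$, then $H^i(f)$ is the local hypercohomology $\mathbb H^i_\m(L^\bullet,df\wedge)$, and there is a spectral sequence
\[
E_1^{p,q}=H^q_\m(L^p)\Longrightarrow H^{p+q}(f)
\]
whose first differential is induced by $df\wedge$.
\end{lem}

\begin{proof}
The first two assertions follow from the identities
\[
\iota_\xi(df\wedge\omega)+df\wedge\iota_\xi\omega=df(\xi)\,\omega,\qquad
df\wedge\iota_\xi\omega_0=df(\xi)\,\omega_0 .
\]
A bounded complex whose cohomology has finite length has the same cohomology and local hypercohomology. The spectral sequence is the usual one for hypercohomology.
\end{proof}

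The next proof compares $L^\bullet$ with the Koszul complex by means of local cohomology. Such a comparison was used by Cai, Chen, Zeng and Zhang \cite{CCZZ} to find the top degree of the Solomon-Terao algebra of an arrangement.

\begin{thm}\label{thm:sum}
Let $(X,0)$ be any reduced hypersurface and let $f\in\OO_n$ satisfy $\mu_{BR}(f,X)<\infty$. Then the sequence
\[
0\longrightarrow\frac{\OO_n}{Jf}\stackrel{\phi}{\longrightarrow}\frac{\OO_n}{df(\Theta_X)}\longrightarrow\frac{\OO_n}{df(\Theta_X)+\langle\phi\rangle}\longrightarrow0
\]
is exact, where $Jf$ is the Jacobian ideal. In particular, \eqref{eq:sum} holds.
\end{thm}

\begin{proof}
The first map is the one induced on $H^n$ by the inclusion of complexes $(\Omega^\bullet,df\wedge)\subset(L^\bullet,df\wedge)$, and we only have to show that it is injective. Both complexes have cohomology of finite length, since $df(\Theta_X)\subset Jf$. Both have $\OO_n$ in degree zero, and the projection onto that term is a map of complexes. So we have maps
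\[
\frac{\OO_n}{Jf}=\mathbb H^n_\m(\Omega^\bullet)\longrightarrow\frac{\OO_n}{df(\Theta_X)}=\mathbb H^n_\m(L^\bullet)\longrightarrow H^n_\m(\OO_n).
\]
The kernel of the composition is a quotient of $\mathbb H^n_\m(\Omega^{\ge1})$. This module is zero, because $H^{n-p}_\m(\Omega^p)=0$ for all $p\ge1$. Hence the first map is injective.
\end{proof}

For the rest of the section $X$ is holonomic. We use coordinates $(x,p)$ on $T^*\C^n$, and we regard $LC(X)$ as a germ along $T_0^*\C^n$, with its possibly non-reduced structure. Its support has pure dimension $n$, and the component $Y_0$ given by $X_0=\C^n\setminus X$ is the zero section.

We give $LC(X)^-$ the structure of the subspace $\phi=0$ of $LC(X)$, which is the structure that computes $\mu^-_{BR}$. The functions $\phi p_i$ belong to the ideal of $LC(X)$, so the two spaces coincide outside $Y_0$. Thus $LC(X)^-$ has the components $Y_\alpha$, $\alpha\ne0$, with the same multiplicities $m_\alpha$.

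Let $\mu_{BR}(f,X)<\infty$. Then $n_\alpha$ is the intersection multiplicity at $(0,df(0))$ of $Y_\alpha$ with the graph of $df$. We put
\[
e(f,X)=\sum_\alpha m_\alpha n_\alpha,\qquad e^-(f,X)=\sum_{\alpha\ne0}m_\alpha n_\alpha .
\]
A subscript $x$ will indicate that an invariant is computed for the germs at $x$. Being an intersection number, $e$ is \emph{conserved}: if $f_t$ is a deformation of $f$ and $t$ is small, then $e(f,X)=\sum_x e(f_t,X)_x$, where $x$ runs over a small neighbourhood of $0$.

The following lemma collects some standard facts (compare \cite[\S5]{BR}). ``Generic'' means outside a set of measure zero, and a point which does not belong to a space counts as a Cohen-Macaulay point of it.

\begin{lem}\label{lem:standard}
Let $(X,0)$ be holonomic and let $\mu_{BR}(f,X)<\infty$.
\begin{enumerate}
\item[(i)] We have $\mu_{BR}(f,X)\ge e(f,X)$, with equality if and only if $LC(X)$ is Cohen-Macaulay at $(0,df(0))$. The same holds for $\mu_{BR}^-$, $e^-$ and $LC(X)^-$.
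\item[(ii)] If $\ell$ is any linear form and $q$ is a generic form of degree $d\ge1$, then $\mu_{BR}(\ell+q,X)<\infty$.
\item[(iii)] If $\ell$ is a generic linear form, then $\mu_{BR}(\ell,X)=e(\ell,X)$, and $\mu_{BR}(f+t\ell,X)_x=e(f+t\ell,X)_x$ for all $x$ near $0$ and all small $t\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $(0,df(0))\in LC(X)$. The functions $p_i-\partial f/\partial x_i$ are a system of parameters of the local ring at this point. Their colength is $\mu_{BR}(f,X)$, and their multiplicity is $e(f,X)$ by the associativity formula. The colength of a system of parameters is at least its multiplicity, with equality if and only if the ring is Cohen-Macaulay \cite[Theorems 14.10 and 17.11]{Matsumura}. The relative case is identical.

(ii) Let $V$ be the space of forms of degree $d$. On $x\ne0$, the map $(x,q)\mapsto(x,d(\ell+q)(x))$ is a submersion, so the preimage of $LC(X)$ has the same dimension as $V$. Its fibre over a generic $q\in V$ is therefore discrete.

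(iii) The set $B$ where $LC(X)$ is not Cohen-Macaulay is analytic of dimension less than $n$. So $(0,d\ell)\notin B$ for generic $\ell$, and the first equality follows from (i) and (ii). The map $(x,p)\mapsto p-df(x)$ is finite on the germ of $LC(X)$ at $(0,df(0))$. The image of $B$ is thus a proper analytic germ in $\C^n$, which meets the line $\C\,d\ell$ at most at the origin. Hence the graph of $d(f+t\ell)$ misses $B$ for small $t\ne0$, and (i) applies.
\end{proof}

\begin{cor}\label{cor:relative}
Let $(X,0)$ be a holonomic hypersurface. If $\mu_{BR}(f,X)<\infty$, then
\[
\mu_{BR}(f,X)-e(f,X)=\mu_{BR}^-(f,X)-e^-(f,X).
\]
Moreover, $LC(X)$ is Cohen-Macaulay at a point $(0,p)$ if and only if $LC(X)^-$ is.
\end{cor}

\begin{proof}
Since $m_0=1$ and $n_0=\mu(f)$, the equality follows from Theorem \ref{thm:sum}. By Lemma \ref{lem:standard} (ii) with $d=2$, every $p$ is of the form $df(0)$ with $\mu_{BR}(f,X)<\infty$. Now apply Lemma \ref{lem:standard} (i).
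\end{proof}

\section{The Bruce-Roberts number when the singular locus has dimension at most two}

In this section $s=\dim\Sing X\le2$, and we prove \eqref{eq:main}. Since $X$ is reduced, $s=2$ is only possible for $n\ge4$. We write
\[
\Omega^p_X=\frac{\Omega^p}{\phi\,\Omega^p+d\phi\wedge\Omega^{p-1}}
\]
for the modules of K\"ahler forms. The first lemma is an application of the de Rham lemma, in the manner of \cite{Greuel}.

\begin{lem}\label{lem:depth}
Let $(X,0)$ be a hypersurface with $s\le2$.
\begin{enumerate}
\item[(i)] $H^q_\m(L^p)=0$ for $q\le1$ and all $p$.
\item[(ii)] $H^q_\m(L^p)=0$ for $p+q<n$, except possibly when $s=2$ and $(p,q)=(n-3,2)$.
\item[(iii)] If $n\ge4$, there are isomorphisms $H^2_\m(L^p)\cong H^0_\m(\Omega_X^{p+1})$ which commute, up to sign, with exterior multiplication by holomorphic $1$-forms.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K^p=\Omega^p/\phi\,\Omega^p$. This is a free $\OO_X$-module, so it has depth $n-1$. The module $\phi L^p\cong L^p$ is the kernel of $d\phi\wedge:\Omega^p\to K^{p+1}$, and the image of this map has positive depth. This gives (i).

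Let $Z^p$ be the kernel of $d\phi\wedge:K^p\to K^{p+1}$. We have exact sequences
\begin{gather}
0\longrightarrow\Omega^p\longrightarrow L^p\stackrel{\phi}{\longrightarrow}Z^p\longrightarrow0,\label{eq:seq1}\\
0\longrightarrow Z^p\longrightarrow K^p\longrightarrow K^{p+1}\longrightarrow\Omega_X^{p+1}\longrightarrow0.\label{eq:seq2}
\end{gather}
The complex $(K^\bullet,d\phi\wedge)$ is the Koszul complex over $\OO_X$ of the partial derivatives of $\phi$, which generate an ideal of grade $n-1-s$. So it is exact in degrees at most $n-2-s$. For $1\le p\le n-2-s$ we get a free resolution
\[
0\longrightarrow K^0\longrightarrow\cdots\longrightarrow K^{p-1}\longrightarrow Z^p\longrightarrow0
\]
over $\OO_X$. Hence $\depth Z^p\ge n-p$, and $\depth L^p\ge n-p$ by \eqref{eq:seq1}. The last inequality is clear for $p=0$, and it follows from (i) for $p\ge n-2$. The only case left is $s=2$ and $p=n-3$, where (i) still applies. This proves (ii).

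If $n\ge4$, then $\depth\Omega^p\ge4$ and $\depth K^p\ge3$. So \eqref{eq:seq1} and \eqref{eq:seq2} give
\[
H^2_\m(L^p)\cong H^2_\m(Z^p)\cong H^0_\m(\Omega^{p+1}_X).
\]
Both sequences are compatible, up to sign, with multiplication by $1$-forms.
\end{proof}

\begin{defi}
We put $N(X)=H^0_\m(\Omega_X^{n-2})$ if $n\ge4$, and $N(X)=0$ if $n\le3$. For $f\in\OO_n$ we put
\[
\kappa(f,X)=\dim_\C\{\eta\in N(X):\ df\wedge\eta=0\text{ in }\Omega_X^{n-1}\}.
\]
\end{defi}

The module $N(X)$ has finite length. By Lemma \ref{lem:depth}, it vanishes if and only if $X$ is tame, and this is always the case when $s\le1$. A coherent sheaf has non-zero sections with zero-dimensional support only at a discrete set of points. So the corresponding module $N(X,x)$ vanishes for all $x\ne0$ near the origin.

\begin{lem}\label{lem:cohomology}
Let $s\le2$ and $\mu_{BR}(f,X)<\infty$. Then $H^i(f)=0$ for $i<n-1$, and $H^{n-1}(f)$ is isomorphic to the kernel of $df\wedge$ on $N(X)$. In particular, this kernel is annihilated by $df(\Theta_X)$.
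\end{lem}

\begin{proof}
Consider the spectral sequence of Lemma \ref{lem:complex}. By Lemma \ref{lem:depth}, the only term of total degree less than $n$ which can be non-zero is $E_1^{n-3,2}\cong N(X)$. The differential $d_1$ on it is $\pm df\wedge$. For $r\ge2$, the target of $d_r$ is a subquotient of $H^{3-r}_\m(L^{n-3+r})=0$.
\end{proof}

Thus $\mu_{BR}(f,X)-\kappa(f,X)$ is an Euler characteristic. The next lemma is an instance of the conservation law for local Euler characteristics (see \cite{GGM}). We include the proof because our modules are not free.

\begin{lem}\label{lem:euler}
Let $s\le 2$ and $\mu_{BR}(f,X)<\infty$. Then the number
\[
\chi(f,X)=\sum_i(-1)^{n-i}\dim_\C H^i(f)=\mu_{BR}(f,X)-\kappa(f,X)
\]
is conserved under every one-parameter deformation $f_t$ of $f$.
\end{lem}

\begin{proof}
Pull back the sheaves $L^p$ to $U\times D$, where $U$ is a small neighbourhood of $0$ and $D$ is a small disc, and give them the differential $df_t\wedge$. The cohomology sheaves of this complex are coherent and are annihilated by $df_t(\Theta_X)$. So their supports are finite over $D$, and their direct images $\mathcal G^i$ on $D$ are coherent.

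Let $c\in D$. As $t-c$ is not a zero divisor on the terms of the complex, there are exact sequences
\[
0\to\coker(t-c\,|\,\mathcal G^i_c)\to\bigoplus_{x\in U}H^i(f_c)_x\to\ker(t-c\,|\,\mathcal G_c^{i+1})\to0 .
\]
For $t-c$ acting on $\mathcal G^i_c$, the dimension of the cokernel minus that of the kernel is $\rank\mathcal G^i$. Hence $\sum_x\chi(f_c,X)_x=\sum_i(-1)^{n-i}\rank\mathcal G^i$, which does not depend on $c$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:formula}
Let $(X,0)$ be a holonomic hypersurface with $\dim\Sing X\le2$, and let $\ell$ be a generic linear form. Then $LC(X)$ is Cohen-Macaulay over a punctured neighbourhood of $0$. For every $f$ with $\mu_{BR}(f,X)<\infty$,
\begin{align*}
\mu_{BR}(f,X)&=e(f,X)+\kappa(f,X)-\kappa(\ell,X),\\
\mu_{BR}^-(f,X)&=e^-(f,X)+\kappa(f,X)-\kappa(\ell,X).
\end{align*}
\end{thm}

\begin{proof}
Put $\delta=e-\chi$, which is conserved by Lemma \ref{lem:euler}.

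Let $x\ne0$ be near the origin and let $g$ be a germ at $x$ with $\mu_{BR}(g,X)_x<\infty$. We have $N(X,x')=0$ for all $x'$ near $x$, so $\chi=\mu_{BR}$ at these points. By Lemma \ref{lem:standard} (iii), a generic linear perturbation of $g$ has $\delta=0$ at every point near $x$. By conservation,
\begin{equation}\label{eq:away}
\delta(g,X)_x=0\qquad(x\ne0).
\end{equation}
In other words, $\mu_{BR}(g,X)_x=e(g,X)_x$. The first assertion now follows from Lemma \ref{lem:standard} (i) and (ii).

Next let $f_t=(1-t)f+t\ell$. Choose $r$ such that the inclusion
\[
\m^r\subset df_t(\Theta_X)+\m^{r+1}
\]
holds for $t=0$ and $t=1$, and such that $r\ge\mu_{BR}(f_t,X)$ for these two values. The set
\[
T=\Bigl\{t\in\C:\ \dim_\C\frac{\OO_n}{df_t(\Theta_X)+\m^{r+1}}\le r\Bigr\}
\]
is Zariski open and contains $0$ and $1$. For $t\in T$ the displayed algebra is annihilated by $\m^r$, so $\mu_{BR}(f_t,X)<\infty$ by Nakayama's lemma. By conservation and \eqref{eq:away}, the function $t\mapsto\delta(f_t,X)_0$ is locally constant on $T$. Since $T$ is connected,
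\[
e(f,X)-\mu_{BR}(f,X)+\kappa(f,X)=e(\ell,X)-\mu_{BR}(\ell,X)+\kappa(\ell,X).
\]
The right hand side is $\kappa(\ell,X)$ by Lemma \ref{lem:standard} (iii). This gives the first formula, and the second follows from Corollary \ref{cor:relative}.
\end{proof}

\begin{cor}\label{cor:criterion}
For a holonomic hypersurface $(X,0)$ with $\dim\Sing X\le2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $LC(X)$ is Cohen-Macaulay;
\item[(ii)] $LC(X)^-$ is Cohen-Macaulay;
\item[(iii)] $dx_i\wedge N(X)=0$ in $\Omega_X^{n-1}$, for $i=1,\dots,n$.
\end{enumerate}
They always hold when $\dim\Sing X\le1$, and in particular when $n\le3$.
\end{cor}

\begin{proof}
The equivalence of (i) and (ii) is Corollary \ref{cor:relative}. If (iii) holds, then $\kappa(f,X)=\dim_\C N(X)$ for every $f$. So $\mu_{BR}(f,X)=e(f,X)$ whenever $\mu_{BR}(f,X)$ is finite, and (i) follows from Lemma \ref{lem:standard}.

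Conversely, choose $d$ with $\m^{d-1}N(X)=0$ and let $f$ be a generic form of degree $d$. Then $\mu_{BR}(f,X)<\infty$ and $df\wedge N(X)=0$, so
\begin{equation}\label{eq:max}
\mu_{BR}(f,X)-e(f,X)=\dim_\C N(X)-\kappa(\ell,X).
\end{equation}
If (i) holds, this number is zero. Then $d\ell\wedge N(X)=0$ for generic $\ell$, and (iii) follows by linearity. Finally, $N(X)=0$ when $\dim\Sing X\le1$.
\end{proof}

\begin{cor}\label{cor:weighted}
Let $(X,0)$ be a holonomic hypersurface with $\dim\Sing X\le2$ which is weighted homogeneous with positive weights, and let $\ell$ be a generic linear form. Then there is $f$ with $\mu_{BR}(f,X)<\infty$ and
\[
\mu_{BR}(f,X)-e(f,X)\ge\dim_\C\ell N(X).
\]
In particular, if $LC(X)$ is Cohen-Macaulay, then $\m N(X)=0$.
\end{cor}

\begin{proof}
Let $E\in\Theta_X$ be the Euler vector field. It acts invertibly on linear forms, so $\ell=d\ell'(E)$ for a generic linear form $\ell'$. By Lemma \ref{lem:cohomology}, the kernel of $d\ell'\wedge$ on $N(X)$ is annihilated by $\ell$. Hence $\kappa(\ell',X)\le\dim_\C N(X)-\dim_\C\ell N(X)$, and we apply \eqref{eq:max} with $\ell'$.
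\end{proof}

\section{Polar Curves and Conservation of Number}

In \cite[Section 4]{LNOT} the Cohen-Macaulayness of $LC(X)$ and $LC(X)^-$ is related to that of the polar curves of deformations. The previous results decide the matter for each deformation separately.

\begin{defi}
Let $f_t$ be a one-parameter deformation of a function $f$ with $\mu_{BR}(f,X)<\infty$. Its \emph{polar curve} $C$ and its \emph{relative polar curve} $C^-$ are the subspaces of $(\C^n\times\C,0)$ defined by the ideals $df_t(\Theta_X)$ and $df_t(\Theta_X)+\langle\phi\rangle$, respectively.
\end{defi}

\begin{prop}\label{prop:polar}
Let $(X,0)$ be a holonomic hypersurface. Then $C$ is Cohen-Macaulay if and only if $C^-$ is. If moreover $\dim\Sing X\le2$, then for small $t$
\[
\mu_{BR}(f,X)-\sum_x\mu_{BR}(f_t,X)_x=\kappa(f,X)-\kappa(f_t,X),
\]
and $C$ is Cohen-Macaulay if and only if $\kappa(f_t,X)$ is constant near $t=0$.
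\end{prop}

\begin{proof}
We may assume that the two spaces are not empty. They are finite over the $t$-axis, and they are cut out by $n$ equations in $LC(X)\times\C$ and $LC(X)^-\times\C$. So they have dimension one, and each is Cohen-Macaulay if and only if its local ring is free over $\C\{t\}$. This means that $\mu_{BR}$, respectively $\mu_{BR}^-$, is conserved by $f_t$. The two conditions are equivalent, by Theorem \ref{thm:sum} and the conservation of the Milnor number.

If $\dim\Sing X\le2$, we apply Theorem \ref{thm:formula} to $f$ and to all the germs of $f_t$. The formula then follows from the conservation of $e$.
\end{proof}

\section{An example which is not Cohen-Macaulay}

We use coordinates $x,y,z,w$ on $\C^4$. Given $k\ge1$, let $X(k)$ be the hypersurface with equation
\[
\phi_k=xyzw\,F,\qquad F=x^k(z+w)+y(z-w).
\]
It is reduced, it is weighted homogeneous with weights $(1,k,1,1)$, and its singular locus has dimension two.

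We write $u=x^k$ and
\[
\xi_1=\frac1k\,x\partial_x,\quad \xi_2=y\partial_y,\quad \xi_3=z\partial_z,\quad
E_1=\xi_1+\xi_2,\quad E_2=z\partial_z+w\partial_w .
\]
Then $E_1(F)=E_2(F)=F$, and the functions $g_i=\xi_i(F)$ are
\[
g_1=u(z+w),\qquad g_2=y(z-w),\qquad g_3=(u+y)z .
\]
Let $G=\langle g_1,g_2,g_3\rangle$, and let
\[
M=\Bigl\{\,\sum_{i=1}^3a_i\xi_i:\ \sum_{i=1}^3a_ig_i=0\Bigr\}
\]
be the module of relations among the $g_i$.

\begin{lem}\label{lem:example}
The hypersurface $X=X(k)$ has the following properties:
\begin{enumerate}
\item[(i)] $\Theta_X=\OO_4E_1\oplus\OO_4E_2\oplus M$;
\item[(ii)] $N(X)\cong\OO_4/\langle x^k,y,z,w\rangle$;
\item[(iii)] $X$ is holonomic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vector fields tangent to the four coordinate hyperplanes form a free module with basis $\xi_1,\xi_2,\xi_3,E_1-E_2$. Such a field $\xi$ belongs to $\Theta_X$ if and only if $\xi(F)=aF$ for some $a$. In that case $\xi-aE_1$ annihilates $F$, so it lies in $\OO_4(E_1-E_2)\oplus M$. This gives the decomposition.

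(ii) Consider the ideal
\[
P=\langle u,y\rangle\cap\langle z,w\rangle=\langle uz,uw,yz,yw\rangle,
\]
which contains $G$. Suppose first that $k=1$, and let $\epsilon$ be the class of $uz$ in $P/G$. The classes of $uw$, $yz$ and $yw$ are all equal to $-\epsilon$. Moreover $\epsilon\ne0$, because $P$ contains four independent quadrics. The identities
\[
y(uz)=u(yz),\quad y(uw)=u(yw),\quad w(uz)=z(uw),\quad w(yz)=z(yw)
\]
give
\[
y\epsilon=-u\epsilon,\quad y\epsilon=u\epsilon,\quad w\epsilon=-z\epsilon,\quad w\epsilon=z\epsilon .
\]
So $P/G\cong\C$. For any $k$, the ring $\OO_4$ is free over $\C\{u,y,z,w\}$, and base change gives
\[
P/G\cong\OO_4/\langle x^k,y,z,w\rangle .
\]
The ring $\OO_4/P$ embeds in $\OO_4/\langle u,y\rangle\oplus\OO_4/\langle z,w\rangle$, so it has positive depth. Hence $H^0_\m(\OO_4/G)=P/G$, and the exact sequence
\[
0\longrightarrow M\longrightarrow\OO_4^3\longrightarrow\OO_4\longrightarrow\OO_4/G\longrightarrow0
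\]
shows that $H^2_\m(M)\cong P/G$.

The module $M$ is reflexive of rank two over a factorial ring, so it is isomorphic to its dual. Since $L^1$ is the dual of $\Theta_X$, (i) gives $L^1\cong\OO_4^2\oplus M$. By Lemma \ref{lem:depth} (iii),
\[
N(X)\cong H^2_\m(L^1)\cong P/G .
\]

(iii) We show that $\dim LC(X)\le4$. By the proof of (ii), the zero set of $G$ is the union of the planes $\Pi_1=\{x=y=0\}$ and $\Pi_2=\{z=w=0\}$. At any other point some $\xi_i(F)$ is not zero. So $F=0$ is smooth and transverse to the coordinate strata there, and $X$ has normal crossings. Thus $LC(X)$ has dimension $4$ over the complement of $\Pi_1\cup\Pi_2$.

At a point of $\Pi_1$ with $zw(z^2-w^2)\ne0$, the coordinate $y'=y(z-w)/(z+w)$ puts $X$ in the form $xy'(x^k+y')=0$. At a point of $\Pi_2$ with $xy(u^2-y^2)\ne0$, the coordinates $z'=(u+y)z$ and $w'=(u-y)w$ put it in the form $z'w'(z'+w')=0$. In both cases $X$ is a product along the plane, so the fibre of $LC(X)$ has dimension at most $2$.

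The remaining points form finitely many curves. Outside the origin $E_1+E_2$ does not vanish, so the fibres there have dimension at most $3$. The fibre over the origin has dimension $4$.
\end{proof}

The next theorem is the main result of the paper.

\begin{thm}\label{thm:example}
Let $X=X(k)$, let $f\in\m$ satisfy $\mu_{BR}(f,X)<\infty$, and let $\nu$ be the order of $f(x,0,0,0)$. Then
\[
\mu_{BR}(f,X)=\sum_\alpha m_\alpha n_\alpha+\min\{k,\nu\}-1 .
\]
If $k\ge2$, neither $LC(X)$ nor $LC(X)^-$ is Cohen-Macaulay. More precisely, both fail to be Cohen-Macaulay exactly along the hyperplane $p_1=0$ of $T^*_0\C^4$, which is an embedded component.
\end{thm}

\begin{proof}
We identify $N(X)$ with $H^2_\m(L^1)\cong\C\{x\}/\langle x^k\rangle$, and we denote partial derivatives by subscripts. The forms $dx/x$, $dy/y$, $dz/z$ and $dw/w$ belong to $L^1$, so they define $\OO_4$-linear maps $H^2_\m(L^1)\to H^2_\m(L^2)$. As $y$, $z$ and $w$ annihilate $N(X)$, every $\eta\in N(X)$ satisfies
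\[
df\wedge\eta=\frac{dx}{x}\wedge(xf_x\,\eta).
\]
So $xf_x\eta=0$ implies $df\wedge\eta=0$. Conversely, if $df\wedge\eta=0$, then $E_1(f)\eta=0$ by Lemma \ref{lem:cohomology}, and this says that $xf_x\eta=0$.

Since $xf_x(x,0,0,0)$ has order $\nu$, we get $\kappa(f,X)=\min\{k,\nu\}$. In particular $\kappa(\ell,X)=1$ for a generic linear form. The formula now follows from Theorem \ref{thm:formula}.

If $k\ge2$, the term $\min\{k,\nu\}-1$ vanishes if and only if $f_x(0)\ne0$. So Lemma \ref{lem:standard}, Corollary \ref{cor:relative} and the first assertion of Theorem \ref{thm:formula} give the stated locus. It has codimension one in $LC(X)$ and in $LC(X)^-$. A local ring of dimension one which is not Cohen-Macaulay has depth zero, so this locus is an embedded component.
\end{proof}

\begin{ex}
Let $X=X(k)$ and $f=x^k+2y+2z-w$. We claim that
\[
df(\Theta_X)=\langle x^k+2y,\ 2z-w\rangle+\langle y,z\rangle^3 .
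\]
By base change it is enough to check this for $k=1$. The first two generators are $E_1(f)$ and $E_2(f)$. The cubic part of $G$ is that of $P$, which has dimension $12$. So the $g_i$ have no linear relations, and $df(M)\subset\m^3$. On the other hand, $M$ contains the relations
\begin{gather*}
(g_2,-g_1,0),\qquad(0,g_3,-g_2),\\
\bigl(y(u+y),\,u(u+y),\,-2uy\bigr),\qquad\bigl(z(z-w),\,z(z+w),\,w^2-z^2\bigr).
\end{gather*}
After the substitution $u=-2y$, $w=2z$, their images under $df$ are
\[
14y^2z,\qquad2yz^2-2y^2z,\qquad6y^3+8y^2z,\qquad8yz^2+6z^3 .
\]
These generate $\langle y,z\rangle^3$, which proves the claim. Therefore
\[
\mu_{BR}(f,X)=\mu_{BR}^-(f,X)=6k,\qquad\sum_\alpha m_\alpha n_\alpha=5k+1 .
\]
By Proposition \ref{prop:polar}, the Bruce-Roberts numbers of $f+tx$ add up to $5k+1$ for small $t\ne0$. For $k\ge2$, the polar curve of this deformation is not Cohen-Macaulay.
\end{ex}

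\begin{remark}\label{rem:k=1}
For $k=1$, the module $M$ corresponds to the classical null correlation bundle on $\mathbb P^3$. The hypersurface $X(1)$ is not tame, since $N(X(1))=\C$, and yet $LC(X(1))$ is Cohen-Macaulay by the formula of Theorem \ref{thm:example}. The ramified cover $u=x^k$ replaces $N(X(1))$ by a module which is not annihilated by $\m$, and this is what causes the failure.
\end{remark}

The hypersurfaces $X(k)$ are reducible. To obtain counterexamples with milder singularities we add squares of new variables.

\begin{lem}\label{lem:suspension}
Let $(X,0)\subset(\C^n,0)$, $n\ge4$, be a holonomic hypersurface with $\dim\Sing X\le2$, and let $(Y,0)\subset(\C^{n+1},0)$ be defined by $\phi(x)+v^2$. Then $Y$ is holonomic, $\Sing Y=\Sing X\times\{0\}$, and $N(Y)\cong N(X)$, where $v$ acts as zero on $N(X)$.
\end{lem}

\begin{proof}
The singular locus is clear. If $\xi(\phi)=a\phi$, then $\xi+\frac a2v\partial_v\in\Theta_Y$. So the part of $LC(Y)$ over $\Sing Y$ is contained in $LC(X)\times T_0^*\C$, which has dimension $n+1$. Away from $\Sing Y$, the space $LC(Y)$ is the union of the zero section and the conormal bundle of $Y$. Hence $Y$ is holonomic.

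With the notation of Lemma \ref{lem:depth}, $H^{n-2}(K^\bullet,d\phi\wedge)$ is the kernel of the map $\Omega_X^{n-2}\to K^{n-1}$. Since $K^{n-1}$ has positive depth,
\[
N(X)=H^0_\m\bigl(H^{n-2}(K^\bullet,d\phi\wedge)\bigr)\cong H^0_\m\bigl(H_2(\phi,\phi_{x_1},\dots,\phi_{x_n};\OO_n)\bigr),
\]
where $H_2$ denotes Koszul homology. The corresponding sequence for $Y$ is $\phi+v^2,\phi_{x_1},\dots,\phi_{x_n},2v$. As $v$ is not a zero divisor in $\OO_{n+1}$, we may remove $2v$ and pass to $\OO_{n+1}/\langle v\rangle$ without changing the Koszul homology. This gives the sequence for $X$.
\end{proof}

\begin{cor}\label{cor:all}
Let $0\le s\le n-2$.
\begin{enumerate}
\item[a)] If $s\le1$, then $LC(X)$ and $LC(X)^-$ are Cohen-Macaulay for every holonomic hypersurface $(X,0)\subset(\C^n,0)$ with $\dim\Sing X=s$.
\item[b)] If $s\ge2$, there is a holonomic weighted homogeneous hypersurface $(X,0)\subset(\C^n,0)$ with $\dim\Sing X=s$ for which neither space is Cohen-Macaulay. It can be chosen normal if $s\le n-3$, and with rational singularities if $s\le n-4$.
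\end{enumerate}
\end{cor}

\begin{proof}
Part a) is contained in Corollary \ref{cor:criterion}. For b), let $k\ge2$ and $r=n-2-s$, and let $Y\subset\C^{4+r}$ be defined by $\phi_k+v_1^2+\dots+v_r^2$. By Lemmas \ref{lem:example} and \ref{lem:suspension}, $Y$ is holonomic, $\dim\Sing Y=2$ and $N(Y)\cong\C\{x\}/\langle x^k\rangle$. So $LC(Y)$ is not Cohen-Macaulay, by Corollary \ref{cor:weighted}.

Put $X=Y\times\C^{s-2}$. The module $\Theta_X$ is generated by $\Theta_Y$ and the coordinate vector fields of the second factor, so $LC(X)\cong LC(Y)\times\C^{s-2}$. Thus $X$ is holonomic and $LC(X)$ is not Cohen-Macaulay. By Corollary \ref{cor:relative}, neither is $LC(X)^-$.

The singular locus has codimension $r+1$ in $X$, so $X$ is normal for $r\ge1$. If $r\ge2$, we restrict $\phi_k$ to a generic line and set $v_3=\dots=v_r=0$. This exhibits $X$ as the total space of a flat deformation, over a smooth base, of a surface singularity $v_1^2+v_2^2+t^m=0$. That singularity is rational, and by Elkik's theorem \cite{Elkik} so is the total space of any such deformation.
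\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} J. W. Bruce and R. M. Roberts, \emph{Critical points of functions on analytic varieties}, Topology \textbf{27} (1988), 57--90.

\bibitem{CCZZ} H. Cai, H. Chen, S. Zeng and S. Zhang, \emph{Solomon--Terao algebras: top degree, dimension, and homology}, arXiv:2610.16951.

\bibitem{CDFV} D. Cohen, G. Denham, M. Falk and A. Varchenko, \emph{Critical points and resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011), 1038--1057.

\bibitem{Elkik} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem{GGM} L. Giraldo and X. G\'omez-Mont, \emph{A law of conservation of number for local Euler characteristics}, Contemp. Math. \textbf{311} (2002), 251--259.

\bibitem{Greuel} G.-M. Greuel, \emph{Der Gau{\ss}-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

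\bibitem{Kourliouros} K. Kourliouros, \emph{The Milnor-Palamodov theorem for functions on isolated hypersurface singularities}, Bull. Braz. Math. Soc. (N.S.) \textbf{52} (2021), 405--413.

\bibitem{LNOT} B. K. Lima-Pereira, J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto and J. N. Tomazella, \emph{The relative Bruce-Roberts number of a function on a hypersurface}, arXiv:2104.07518.

\bibitem{LNOT2} B. K. Lima-Pereira, J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto and J. N. Tomazella, \emph{The Bruce-Roberts numbers of a function on an ICIS}, arXiv:2203.11186.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{NOT} J. J. Nu\~no-Ballesteros, B. Or\'efice and J. N. Tomazella, \emph{The Bruce-Roberts number of a function on a weighted homogeneous hypersurface}, Q. J. Math. \textbf{64} (2013), 269--280.

\bibitem{NOLT} J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto, B. K. Lima-Pereira and J. N. Tomazella, \emph{The Bruce-Roberts number of a function on a hypersurface with isolated singularity}, Q. J. Math. \textbf{71} (2020), 1049--1063.

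\bibitem{Saito} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{ST} L. Solomon and H. Terao, \emph{A formula for the characteristic polynomial of an arrangement}, Adv. Math. \textbf{64} (1987), 305--325.

\bibitem{Walther} U. Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

\end{thebibliography}

\end{document}
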